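\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{conjecture}{Conjecture}
\newtheorem{definition}{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\GC}{$\GG$-\textsc{Completion}}
\newcommand{\HCC}{$H$-\textsc{free Chordal Completion}}
\newcommand{\UBP}{\textsc{Unary Bin Packing}}
\newcommand{\HS}{\textsc{Hitting Set}}
\newcommand{\COLL}{$\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$}

\title{Counterexamples to the Bessy--Perez conjecture\\
on kernels for completion problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

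\begin{document}
\maketitle

\begin{abstract}
For a fixed graph $H$, the \HCC{} problem asks whether adding at most $k$ edges
can turn a given graph into a chordal graph with no induced copy of $H$. Bessy
and Perez~\cite{BP13} conjectured that completion has a polynomial kernel for
every class obtained from the chordal graphs by forbidding finitely many induced
subgraphs. We refute this conjecture under the standard assumption
$\mathrm{NP}\not\subseteq\mathrm{coNP}/\mathrm{poly}$, and one forbidden graph
is enough. We first show that \HCC{} has no polynomial kernel when $H$ is the
claw, which is a counterexample of minimum order. We then show that it has none
for \emph{almost every} chordal graph $H$. For these graphs the problem is
WK[1]-hard even on split graphs, and so are its deletion and editing variants.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\GG$ be a class of graphs. An instance of \GC{} consists of a graph $G$ and
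an integer $k$, and the goal is to reach a member of $\GG$ by adding at most $k$
edges to $G$. We study this problem when $\GG$ is the class of chordal graphs
that avoid one fixed induced subgraph $H$:

\begin{center}
\fbox{\parbox{0.92\textwidth}{\HCC\\[2pt]
\textbf{Input}: A graph $G$ and an integer $k$, the \emph{parameter}.\\
\textbf{Question}: Is there a set $F$ of at most $k$ non-edges of $G$ such that
$G+F$ is chordal and has no induced subgraph isomorphic to $H$?}}
\end{center}

When $H$ is not chordal the second requirement is void, and we obtain
\textsc{Minimum Fill-in}. The choices $H=P_4$, $H=2K_2$ and $H=\text{gem}$ give
completion to trivially perfect, split and ptolemaic graphs. Forbidding a few
graphs at once gives further familiar targets, such as threshold graphs, proper
interval graphs and $3$-leaf powers.

\paragraph*{Parameterized complexity}
A \emph{polynomial compression} of a parameterized problem maps each instance
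$(I,k)$, in polynomial time, to a string of length $k^{O(1)}$ that belongs to
some fixed language exactly when $(I,k)$ is a \textsc{Yes}-instance. It is a
\emph{polynomial kernel} when this language is the problem itself. Lower bounds
for both notions are proved under the assumption
$\mathrm{NP}\not\subseteq\mathrm{coNP}/\mathrm{poly}$. Some assumption is
needed, since all our problems have trivial kernels if $\mathrm{P}=\mathrm{NP}$.
A \emph{polynomial parameter transformation} is a polynomial-time many-one
reduction whose output parameter is polynomially bounded in its input parameter.
Such reductions transfer the absence of polynomial compressions. They also
define hardness for the class WK[1] of Hermelin \emph{et al.}~\cite{HKS+15},
who conjecture that WK[1]-hard problems do not even have polynomial Turing
kernels.

\paragraph*{Related work}
Destroying an induced cycle of length $\ell$ takes $\ell-3$ new edges. Hence
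completion to any of the above classes is fixed-parameter tractable by
branching~\cite{Cai96,KST99}. Polynomial kernels are known for completion to
chordal graphs~\cite{KST99,NSS00}, to split, threshold and trivially perfect
graphs~\cite{Guo07}, and to $3$-leaf powers~\cite{BPP10}. Bessy and
Perez~\cite{BP13} added the proper interval graphs, that is, the
$\{\text{claw},\text{net},\text{tent}\}$-free chordal graphs. They proposed a
common explanation for all these results.

\begin{conjecture}[\cite{BP13}, see also {\cite[Section 6]{DPRT22}}]
\label{conj:BP}
Let $\mathcal{H}$ be a finite set of graphs and $\GG$ be the class of
$\mathcal{H}$-free chordal graphs. Then \GC{} has a polynomial kernel.
\end{conjecture}

The conjecture was later confirmed for ptolemaic graphs~\cite{CGP21} and for
strictly chordal graphs~\cite{DPRT22}. The latter paper also asks for a generic
kernelization of edge modification problems into such classes. Interval graphs
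are not covered by the conjecture, but Sheng, Bai and Xiao~\cite{SBX26} recently
found a polynomial kernel for them as well. More background can be found in the
survey~\cite{CDF+23}.

Without chordality the picture is different. Many $H$-free edge modification
problems have no polynomial kernel~\cite{KW13,GHP+13,CC15,MS22}, and
Yuan~\cite{Yuan26} recently proved this for completion to claw-free graphs.
These results do not decide Conjecture~\ref{conj:BP}, as their target graphs may
contain long induced cycles. For instance, the reduction of~\cite{Yuan26}
encodes a cut by two cliques with an unrestricted bipartite graph between them,
which in general creates induced $4$-cycles.

\paragraph*{Our contribution}
We give two independent proofs that Conjecture~\ref{conj:BP} is false unless
\COLL.

The first one concerns claw-free chordal graphs (Theorem~\ref{thm:claw}). This
class lies between the proper interval graphs and the chordal graphs, both of
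which admit polynomial kernels. The proof also covers
$\{\text{claw},\text{tent}\}$-free chordal graphs, so that the kernel
of~\cite{BP13} is lost as soon as the net is allowed. It extends to all larger
stars (Corollary~\ref{cor:stars}). The mechanism that selects one instance among
many is due to Yuan~\cite{Yuan26}: a weighted tree is dragged along the square
of a path, and only one arm of each fork can escape. Our addition is a way of
encoding an NP-hard problem at the leaves whose solutions are chordal. It packs
paths into bins, in the spirit of the hardness proof for the bandwidth of
trees~\cite{GGJK78}.

The second one shows that failure is the typical case. Among the chordal graphs
$H$ on $n$ labeled vertices, the proportion for which \HCC{} has a polynomial
kernel tends to $0$ (Theorem~\ref{thm:almost}). This follows from WK[1]-hardness
for an explicit family of split graphs $H$ (Theorem~\ref{thm:robust}). Like
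Kratsch and Wahlstr\"om~\cite{KW13} and Cai and Cai~\cite{CC15}, we express
clauses such as $x\Rightarrow y\vee z$ by near-copies of $H$. To stay within the
chordal graphs, we merge the cliques of all copies and make every useful edge
incident with one common vertex.

\paragraph*{Outline}
Notation and tools are collected in Section~\ref{sec:prelim}.
Section~\ref{sec:claw} treats the claw, and Section~\ref{sec:almost} treats
almost all chordal graphs. Section~\ref{sec:variants} carries the second
construction over to deletion and editing. Open questions are listed in
Section~\ref{sec:conclusion}.

\section{Preliminaries}
\label{sec:prelim}

Graphs are finite, simple and undirected. A graph is \emph{$H$-free} if none of
its induced subgraphs is isomorphic to $H$. A \emph{hole} is an induced cycle on
at least four vertices, and a graph without holes is \emph{chordal}. The
\emph{claw} is $K_{1,3}$, and its vertex of degree three is its \emph{center}.
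The \emph{net} is a triangle with one pendant vertex at each corner, and the
\emph{tent} is its complement. Given points on the real line, join two of them
when their distance is at most $2$. The result is a \emph{unit} (equivalently,
\emph{proper}) \emph{interval graph}, and it contains no hole, claw, net or tent
as an induced subgraph.

A \emph{split partition} of a graph is a partition $(K,I)$ of its vertices into
a clique $K$ and an independent set $I$. Graphs having one are called
\emph{split}, and they are chordal. Two vertices are \emph{true twins} if they
have the same closed neighborhood. A \emph{completion} of $G$ is a set $F$ of
non-edges of $G$. We call it claw-free if $G+F$ is claw-free. A set $F$ of pairs
\emph{affects} the vertices that occur in its pairs, so it affects at most
$2|F|$ vertices.

\paragraph*{Sources of hardness}
An equivalence relation on strings is \emph{polynomial} if it can be decided in
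polynomial time and splits the strings of length at most $s$ into $s^{O(1)}$
classes.

\begin{proposition}[Cross-composition~\cite{BJK14}]
\label{prop:cross}
Let $\Lambda$ be an NP-hard language, equipped with a polynomial equivalence
relation, and let $\Pi$ be a parameterized problem. Suppose that a
polynomial-time algorithm maps any $t$ equivalent strings of length at most $s$
to an instance of $\Pi$ with parameter $(s+\log t)^{O(1)}$, which is a
\textsc{Yes}-instance if and only if one of the strings is in $\Lambda$. Then
$\Pi$ has no polynomial compression unless \COLL.
\end{proposition}

An instance of \UBP{} consists of positive integers $a_1,\dots,a_n$, $b$ and
$c$, written in unary. It asks whether $n$ items of sizes $a_1,\dots,a_n$ can be
distributed among $b$ bins so that each bin receives total size at most $c$.
This problem is NP-hard~\cite{GJ79}.

An instance of \HS{} consists of a family $\mathcal{S}$ of subsets of a set $U$
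and an integer $\ell$. It asks for at most $\ell$ elements of $U$ that meet
every member of $\mathcal{S}$. With parameter $|\mathcal{S}|$, this is the same
problem as \textsc{Set Cover} parameterized by the size of the universe.

\begin{proposition}[\cite{DLS14,HKS+15}]
\label{prop:hs}
\HS{} parameterized by $|\mathcal{S}|$ is \textup{WK[1]}-hard, and it has no
polynomial compression unless \COLL.
\end{proposition}

\paragraph*{Weights and rulers}
The two lemmas below are taken from Yuan~\cite{Yuan26}. We state them in the
form that we need and include their short proofs.

Let $G$ be a graph with positive integer vertex weights $w$. The \emph{cost} of
a completion $F$ is $\sum_{uv\in F}w(u)w(v)$. The \emph{expansion} $\widehat G$
has a clique $C_v$ of size $w(v)$ for each vertex $v$ of $G$. Two cliques $C_u$
and $C_v$ are completely joined if $uv\in E(G)$, and have no edge between them
otherwise.

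\begin{observation}
\label{obs:expand}
Let $F$ be a completion of $G$ of cost at most $k$ such that $G+F$ is a
$\{\text{claw},\text{tent}\}$-free chordal graph. Then $\widehat G$ can be
turned into such a graph by adding at most $k$ edges.
\end{observation}

\begin{proof}
The expansion of $G+F$ is obtained from $\widehat G$ by adding at most $k$
edges. Holes, claws and tents have no true twins. An induced copy of one of them
would thus meet each clique $C_v$ at most once, and would yield a copy in $G+F$.
\end{proof}

\begin{lemma}[{\cite[Lemma 4]{Yuan26}}]
\label{lem:weights}
If $\widehat G$ has a claw-free completion of size at most $k$, then $G$ has a
claw-free completion of cost at most $k$.
\end{lemma}

\begin{proof}
Pick one vertex in each clique $C_v$, uniformly and independently. In the
completed graph, these vertices induce a claw-free supergraph of $G$. If
$c_{uv}$ edges were added between $C_u$ and $C_v$, then the non-edge $uv$ is
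filled with probability $c_{uv}/(w(u)w(v))$. The expected cost is therefore
$\sum c_{uv}\leq k$.
\end{proof}

\begin{definition}[Ruler]
A \emph{ruler} of a graph is a sequence $Y=(y_0,\dots,y_M)$ of distinct vertices
such that $y_iy_j$ is an edge exactly when $1\leq|i-j|\leq 2$. A \emph{contact}
of a vertex $x\notin Y$ is an index $p$ such that $x$ is adjacent to $y_p$. An
index $p$ is \emph{inner} if $10\leq p\leq M-10$.
\end{definition}

\begin{lemma}[{\cite[Lemma 5]{Yuan26}}]
\label{lem:ruler}
Let $Y$ be a ruler of a claw-free graph and $p$ be an inner contact of a vertex
$x\notin Y$. Then:
\begin{enumerate}[(i)]
\item $p$ is one of four consecutive indices that are all contacts of $x$;
\item every neighbor $z\notin Y$ of $x$ has a contact $p'$ with $|p'-p|\leq 3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the subgraph induced by the neighbors of $x$ in $Y$. Let $J$ be the
index set of its component containing $y_p$, and let $i=\min J$ and $j=\max J$.
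Successive elements of $J$ differ by at most $2$. If $j-i\geq 7$, then $J$
contains some $q\in\{i+3,i+4\}$, and $y_i,y_q,y_j$ are the leaves of a claw
centered at $x$. Hence $j-i\leq 6$, and so $4\leq i\leq j\leq M-4$.

By the choice of $J$, neither $i-1$ nor $i-2$ is a contact of $x$. For
$q\in\{i+1,i+2\}$, the neighbors $x,y_{i-2},y_q$ of $y_i$ cannot be pairwise
non-adjacent, so $q$ is a contact. The neighbors $x,y_{i-1},y_{i+3}$ of
$y_{i+1}$ then show that $i+3$ is a contact. Thus $i,\dots,i+3$ are contacts of
$x$, and by symmetry so are $j-3,\dots,j$. As $j-i\leq 6$, one of these two runs
contains $p$. This proves (i).

Let $q,\dots,q+3$ be the run given by (i). The vertices $y_q$ and $y_{q+3}$ are
non-adjacent neighbors of $x$. So $z$ is adjacent to one of them, which proves
(ii).
\end{proof}

\section{Claw-free chordal graphs}
\label{sec:claw}

We apply Proposition~\ref{prop:cross} to \UBP. Two instances are equivalent when
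they agree on $b$, on $c$ and on the total size $N=\sum_i a_i$. Malformed
strings form one more class, which is mapped to a fixed \textsc{No}-instance.
This relation is polynomial. Throughout the section we are given $t$ equivalent
instances. We let $h=\lceil\log_2 t\rceil$ and repeat an instance if necessary,
so that there are exactly $2^h$ of them.

\subsection{The construction}

We define
\[
L=b(5c+10),\qquad \lambda=10L,\qquad
\beta=\big((12+5h+N)\lambda\big)^2,\qquad k=4N\beta^{19}+\beta^{18}-1 .
\]
Note that $\lambda\geq 150$. Moreover $k<\beta^{20}$, because $\beta>4N$. We
build a weighted graph $G$ in which each vertex has a \emph{level}, a vertex of
level $e$ having weight $\beta^e$.

\paragraph*{The ruler}
The graph $G$ contains a ruler $Y=(y_0,\dots,y_{10\lambda})$. Its indices are
divided into the \emph{left part} $[0,2\lambda-3]$, the \emph{middle part}
$[2\lambda-2,6\lambda+2]$ and the \emph{right part} $[6\lambda+3,10\lambda]$.
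For $0\leq i<b$ and $0\leq j<c$, the $j$-th \emph{slot} of \emph{bin} $i$ is the
set of indices
\[
\{s,s+1,s+2,s+3\},\qquad\text{where } s=4\lambda+i(5c+10)+5j .
\]
The \emph{midpoint} of this slot is $s+3/2$. All slots lie in
$[4\lambda,4\lambda+L]$, hence in the middle part. Any two slots are separated
by an index that belongs to no slot. Indices from slots of different bins differ
by at least $12$. The level of $y_p$ depends on $p$ as follows.
\begin{center}
\begin{tabular}{c|cccc}
$p$ lies in & the left part & the right part & a slot &
the rest of the middle part\\ \hline
level of $y_p$ & $17$ & $14$ & $10$ & $11$
\end{tabular}
\end{center}

\paragraph*{The tree}
For each node of a complete binary tree of depth $h$ we create a vertex of level
$6$, which we also call a \emph{node}. An internal node $u$ is linked to its two
children by a \emph{left arm} and a \emph{right arm}. Each arm is a path
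$v_0,v_1,\dots,v_{2\lambda+1}$ in which $v_0=u$, the vertex $v_{2\lambda+1}$ is
the child, and all other vertices are new.
\begin{itemize}
\item On a left arm, $v_1,\dots,v_\lambda$ have level $0$ and
$v_{\lambda+1},\dots,v_{2\lambda}$ have level $6$.
\item On a right arm, $v_1,\dots,v_{2\lambda}$ have level $3$.
\end{itemize}
The vertices $v_1$ of the two arms of $u$ are joined by an edge. We also add a
path $r_0,\dots,r_\lambda$ of vertices of level $6$, called the \emph{stem}.
Here $r_\lambda$ is the root and the other vertices are new. We join $r_0$ to
$y_{4\lambda}$, and this is the only edge of $G$ leaving $Y$.

\paragraph*{The instances}
The $2^h$ instances are assigned bijectively to the leaves. Consider a leaf
$x_0$ whose instance has item sizes $a_1,\dots,a_n$. We create $N$ vertices
$x_1,\dots,x_N$ of level $9$, the \emph{tokens} of this leaf. The first $a_1$
tokens belong to item $1$, the next $a_2$ tokens belong to item $2$, and so on.
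For $1\leq j\leq N$ we link $x_{j-1}$ to $x_j$ by a path, called a
\emph{tether}, whose internal vertices are new and have level $0$. The tether
has $3$ edges if its ends are tokens of the same item, and $L$ edges otherwise.
This completes the description of $G$.

\begin{observation}
\label{obs:tree}
Every cycle of $G-Y$ is a triangle. Every vertex outside $Y$ either has degree
at most two in $G$, or has degree three and lies in a triangle.
\end{observation}

\subsection{From a completion to a packing}

In this subsection $F$ is a claw-free completion of $G$ of cost at most $k$, and
contacts are taken in $G+F$. Since $k<\beta^{20}$, the levels of the two ends of
a pair of $F$ add up to at most $19$. The only contact present in $G$ is the
contact $4\lambda$ of $r_0$. This gives the following.

\begin{observation}
\label{obs:levels}
The sequence $Y$ is a ruler of $G+F$. Moreover:
\begin{enumerate}[(i)]
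\item a vertex of level $3$ has no contact in the left part;
\item all contacts of a vertex of level $6$ lie in the middle part, and hence
are inner;
\item all contacts of a token lie in slots, and hence are inner.
\end{enumerate}
\end{observation}

\begin{lemma}
\label{lem:leaf}
Some leaf has a contact.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:levels}(ii) and Lemma~\ref{lem:ruler}(ii), if a vertex
of level $6$ has a contact then so does each of its neighbors outside $Y$.
Following the stem from $r_0$, we see that the root has a contact. It remains to
show that if an internal node $u$ has a contact $p$, then one of its children
has a contact. Recall that $2\lambda-2\leq p\leq 6\lambda+2$.

Suppose first that $p\geq 7\lambda/2$, and consider the left arm of $u$. All
indices within distance $3\lambda$ of $p$ lie in $[\lambda/2,9\lambda+2]$, so
they are inner. By induction and Lemma~\ref{lem:ruler}(ii), each $v_j$ with
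$j\leq\lambda$ has a contact within distance $3j$ of $p$. In particular
$v_\lambda$ has an inner contact, and so $v_{\lambda+1}$ has a contact. The
vertices $v_{\lambda+1},\dots,v_{2\lambda+1}$ have level $6$, and therefore the
child $v_{2\lambda+1}$ has a contact.

Suppose now that $p<7\lambda/2$, and consider the right arm of $u$. We show by
induction that each $v_j$ with $0\leq j\leq 2\lambda$ has a contact $p_j$
satisfying
\[
2\lambda-2\leq p_j\leq p+3j .
\]
Such a contact is inner, because $p+3j<19\lambda/2\leq 10\lambda-10$. We start
with $p_0=p$. For $j\geq 1$, Lemma~\ref{lem:ruler}(ii) gives a contact
$p_j\leq p_{j-1}+3$ of $v_j$, and the lower bound follows from
Observation~\ref{obs:levels}(i). One more application of
Lemma~\ref{lem:ruler}(ii) gives a contact of the child $v_{2\lambda+1}$.
\end{proof}

\begin{lemma}
\label{lem:sound}
If a leaf has a contact, then its instance is a \textsc{Yes}-instance.
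\end{lemma}

\begin{proof}
Let $x_0$ be this leaf and $x_1,\dots,x_N$ be its tokens. We first show that
every $x_j$ has a contact in the middle part. This holds for $x_0$ by
Observation~\ref{obs:levels}(ii). Assume that it holds for $x_{j-1}$. The tether
leading to $x_j$ has at most $L$ edges. As $\lambda=10L$, every index within
distance $3L$ of the middle part is inner. Applying Lemma~\ref{lem:ruler}(ii)
along the tether thus gives a contact of $x_j$. It lies in a slot by
Observation~\ref{obs:levels}(iii), and hence in the middle part.

By Lemma~\ref{lem:ruler}(i), each of $x_1,\dots,x_N$ has four consecutive
contacts. They all lie in slots, and distinct slots are separated, so they form
a slot. The corresponding $4N$ pairs of $F$ cost $4N\beta^{19}$. All other pairs
of $F$ together cost less than $\beta^{18}$. It follows that the contacts of
each of these tokens form exactly one slot, and that no two tokens are adjacent
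in $G+F$.

Two tokens cannot have the same slot $\{s,\dots,s+3\}$, since together with
$y_{s-1}$ they would be the leaves of a claw centered at $y_s$. So each bin is
used by at most $c$ of the tokens $x_1,\dots,x_N$.

Finally, successive tokens of one item are linked by a tether with three edges.
By Lemma~\ref{lem:ruler}(ii) they have contacts at distance at most $9$, so
their slots belong to the same bin. Each item is therefore assigned to a single
bin, and this assignment is a packing.
\end{proof}

\subsection{From a packing to a chordal completion}

\begin{lemma}
\label{lem:complete}
If one of the instances is a \textsc{Yes}-instance, then $G$ has a completion
$F$ of cost at most $k$ such that $G+F$ is a
$\{\text{claw},\text{tent}\}$-free chordal graph.
\end{lemma}

\begin{proof}
Let $x_0$ be a leaf whose instance has a packing. The nodes and arms on the way
from the root to $x_0$ are said to be \emph{selected}. We \emph{place} some
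vertices of $G$ at points of the real interval $[0,10\lambda]$.
\begin{enumerate}
\item Each $y_p$ is placed at $p$.
\item The leaf $x_0$ is placed at $4\lambda$. A selected internal node is placed
at $6\lambda$ if its left arm is selected, and at $2\lambda$ otherwise.
\item The vertex $r_0$ is placed at $4\lambda$. The stem is spread evenly
between $r_0$ and the root, so its $\lambda$ edges cover a distance of at most
$2\lambda$.
\item On a selected arm, $v_1$ is placed at the same point as $v_0$. The
vertices $v_1,\dots,v_{2\lambda+1}$ are spread evenly, so $2\lambda$ edges cover
a distance of at most $4\lambda$.
\item Consider the unselected arm of a selected internal node. If it is a left
arm, then the node is at $2\lambda$, and we place $v_j$ at $2\lambda-2j$ for
$1\leq j\leq\lambda$. If it is a right arm, then the node is at $6\lambda$, and
we place $v_j$ at $6\lambda+2j$ for $1\leq j\leq 2\lambda$. The last placed
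vertex of this arm is called an \emph{exit}. It lies at $0$ or at $10\lambda$.
\item The tokens of $x_0$ receive distinct slots according to the packing, in
such a way that successive tokens of an item get successive slots of its bin.
Each token is placed at the midpoint of its slot, and the tethers of $x_0$ are
spread evenly. A tether with $3$ edges covers a distance of $5$, and a tether
with $L$ edges covers a distance of at most $L$.
\end{enumerate}
No other vertex is placed. Any two placed vertices that are adjacent in $G$ are
at distance at most $2$. This includes the vertices $v_1$ of the two arms of a
selected node, which are at distance exactly $2$. Let $F$ consist of all
non-edges of $G$ between placed vertices at distance at most $2$. Then the
placed vertices induce a unit interval graph in $G+F$.

\smallskip
\emph{There is no hole and no tent.}
The only edges between placed and unplaced vertices join an exit to the next
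vertex of its arm. Each of them is a bridge of $G+F$. Holes and tents are
$2$-connected, so a hole or a tent would consist of placed vertices only or of
unplaced vertices only. The first case is impossible in a unit interval graph.
The second case is excluded by Observation~\ref{obs:tree}, since $F$ affects no
unplaced vertex.

\smallskip
\emph{There is no claw.}
An unplaced vertex has the same neighbors as in $G$, so it is not the center of
a claw by Observation~\ref{obs:tree}. An exit lies at an end of $[0,10\lambda]$.
Its placed neighbors thus form a clique, and it has only one other neighbor.
Every remaining vertex has its closed neighborhood inside the unit interval
graph.

\smallskip
\emph{The cost is at most $k$.}
No pair of $F$ lies within $Y$. Placed tokens are at distance at least $5$ from
one another, so no pair of $F$ consists of two tokens. A placed token is joined
to exactly four vertices of $Y$, namely those of its slot. These pairs cost
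$4N\beta^{19}$ in total.

Every other pair of $F$ has an end $x$ of level $0$, $3$ or $6$.
\begin{itemize}
\item If $x$ has level $0$, then the other end has level at most $17$.
\item If $x$ has level $3$, then it lies in $[2\lambda,10\lambda]$ and has no
contact in the left part. The other end has level at most $14$.
\item If $x$ has level $6$, then it lies in $[2\lambda,6\lambda]$ and all its
contacts are in the middle part. The other end has level at most $11$.
\end{itemize}
In each case the pair costs at most $\beta^{17}$. The number of placed vertices
is at most
\[
(10\lambda+1)+(\lambda+1)+h(4\lambda+1)+NL\;\leq\;(12+5h+N)\lambda=\sqrt\beta .
\]
Hence there are fewer than $\beta$ such pairs, and together they cost at most
$\beta^{18}-1$.
\end{proof}

\subsection{The lower bound}

We can now state our first result. Taking for $\GG$ the class of claw-free
chordal graphs refutes Conjecture~\ref{conj:BP}. Taking the class of all
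claw-free graphs gives back the lower bound of~\cite{Yuan26}.

\begin{theorem}
\label{thm:claw}
Let $\GG$ be a class of claw-free graphs that contains every
$\{\text{claw},\text{tent}\}$-free chordal graph. Then \GC{} has no polynomial
compression unless \COLL.
\end{theorem}

\begin{proof}
We output $(\widehat G,k)$. Both $k$ and the vertex weights are polynomial in
$N+b+c+h$, so the output can be computed in polynomial time and its parameter is
bounded as required. If some input is a \textsc{Yes}-instance, then so is
$(\widehat G,k)$ by Lemma~\ref{lem:complete} and Observation~\ref{obs:expand}.
Conversely, a solution of $(\widehat G,k)$ is a claw-free completion. By
Lemmas~\ref{lem:weights}, \ref{lem:leaf} and~\ref{lem:sound}, some input is then
a \textsc{Yes}-instance. We conclude with Proposition~\ref{prop:cross}.
\end{proof}

No graph $H$ with fewer vertices than the claw gives a counterexample. Indeed,
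\HCC{} is solvable in polynomial time if $H$ has at most two vertices, or is
$K_3$ or $P_3$. For $H=3K_1$ it is \textsc{Bi-clique Chain Completion}, which
has a polynomial kernel~\cite{BP13}. For $H=K_2+K_1$ it amounts to turning the
complement into a clique plus isolated vertices by edge deletions, and this also
has a polynomial kernel~\cite{BBP22}.

\smallskip

Theorem~\ref{thm:claw} extends to many larger graphs. For a vertex $v$ of a
graph $H$, let $\sigma_H(v)$ be the maximum size of an independent set in the
neighborhood of $v$.

\begin{corollary}
\label{cor:stars}
Let $H$ be a chordal graph and $v$ be a vertex of $H$ with at least three
neighbors of degree one. Assume that $\sigma_H(u)<\sigma_H(v)$ for all
$u\neq v$. Then \HCC{} has no polynomial compression unless \COLL. In particular
this holds for every star $K_{1,s}$ with $s\geq 3$.
\end{corollary}

\begin{proof}
Let $s=\sigma_H(v)$, and let $H'$ be obtained from $H$ by removing three
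neighbors of $v$ of degree one. Then $\sigma_{H'}(v)=s-3$. Consider an instance
$(G,k)$ of completion to claw-free chordal graphs. To each vertex $x$ of $G$ we
attach its own copy of $H'$, identifying $v$ with $x$. We then replace every
other vertex of this copy by a clique of $2k+1$ true twins. Let $G'$ be the
resulting graph. We show that $(G',k)$ is an equivalent instance of \HCC.

Suppose that $G+F$ is claw-free and chordal. Then $G'+F$ is chordal, since
chordality is preserved by adding true twins and by gluing at a vertex. In
$G'+F$, a vertex of $G$ has at most $2+(s-3)$ pairwise non-adjacent neighbors,
and a copy of $u\neq v$ has at most $\max(1,\sigma_H(u))$ of them. Both numbers
are smaller than $s$, so $G'+F$ is $H$-free.

Conversely, suppose that $G'+F'$ is $H$-free and chordal with $|F'|\leq k$. Each
clique of $2k+1$ twins contains a vertex that $F'$ does not affect. Assume that
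$V(G)$ contains a claw of $G'+F'$, with center $x$. Together with one unaffected
vertex from each clique of the copy attached to $x$, this claw induces $H$, a
contradiction. So the pairs of $F'$ within $V(G)$ form a solution of $(G,k)$.
\end{proof}

\section{Almost all chordal graphs}
\label{sec:almost}

Our second construction does not use Section~\ref{sec:claw}. It applies to the
following split graphs, which will turn out to be almost all chordal graphs.
Given a split partition $(K,I)$ of a graph, its \emph{cross graph} is the
bipartite graph obtained by deleting all edges within $K$.

\begin{definition}[Robust graph]
\label{def:robust}
A graph is \emph{robust} if it has a split partition $(K,I)$ such that:
\begin{itemize}
\item the cross graph is $5$-connected;
\item every vertex of $I$ has a non-neighbor in $K$, and some vertex of $I$ has
at least two.
\end{itemize}
\end{definition}

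\begin{observation}
\label{obs:unique}
A robust graph has only one split partition.
\end{observation}

\begin{proof}
Let $(K,I)$ be as in Definition~\ref{def:robust} and $(K',I')$ be any split
partition. A vertex of $K$ has at least five neighbors in $I$. Its neighborhood
is thus not a clique, and so it belongs to $K'$. A vertex of $I$ has a
non-neighbor in $K\subseteq K'$, and so it belongs to $I'$.
\end{proof}

\subsection{From hitting sets to clauses}

A \emph{clause} over a set $X$ of variables is a pair $(P,Q)$ of disjoint
subsets of $X$ with $|P|\leq 2$, $|Q|\leq 2$ and $|P|+|Q|\leq 3$. It expresses
that if all variables of $P$ are true then so is some variable of $Q$. Thus a
set $A\subseteq X$ \emph{satisfies} the clause unless
$|P\setminus A|=|Q\cap A|=0$. We say that $A$ satisfies it \emph{strictly} if
$|P\setminus A|\neq|Q\cap A|$. This stronger notion will let us rule out copies
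of $H$ by counting edges.

\begin{lemma}
\label{lem:clauses}
Given an instance of \HS{} with $m\geq 1$ sets, all of them non-empty, one can
compute in polynomial time a set $X$, a set $\mathcal{C}$ of clauses over $X$
and an integer $k=O(m^2)$ such that:
\begin{enumerate}[(i)]
\item for a \textsc{Yes}-instance, some $A\subseteq X$ with $|A|\leq k$ strictly
satisfies all clauses;
\item for a \textsc{No}-instance, no $A\subseteq X$ with $|A|\leq k$ satisfies
all clauses.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(U,\mathcal{S},\ell)$ be the instance. We may assume that $\ell\leq m$.
Among elements that lie in exactly the same sets we keep only one, so that
$|U|\leq 2^m$. Let $h=\lceil\log_2|U|\rceil\leq m$ and $k=m(h+2)+\ell$.

For each $S\in\mathcal{S}$ take a complete binary tree $T_S$ of depth $h$. Label
each of its leaves $x$ with an element $u(x)\in S$, in such a way that every
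element of $S$ is used. The variables are the elements of $U$, the nodes of the
trees, and one \emph{mate} $x'$ for each leaf $x$. The clauses are:
\begin{itemize}
\item $(\emptyset,\{r\})$ for each root $r$;
\item $(\{x\},\{y,z\})$ for each internal node $x$ with children $y$ and $z$;
\item $(\{x\},\{x'\})$ and $(\{x,x'\},\{u(x)\})$ for each leaf $x$.
\end{itemize}

Let $U_0$ be a hitting set of size at most $\ell$. In each tree choose a leaf
with label in $U_0$. Let $A$ consist of $U_0$, the paths from the roots to the
chosen leaves, and the mates of these leaves. Then $|A|\leq k$. We compute the
pair $(|P\setminus A|,|Q\cap A|)$ for each clause. If $P\subseteq A$, it equals
$(0,1)$. If $P=\{x\}$ with $x\notin A$, it equals $(1,0)$. If $P=\{x,x'\}$ is
not contained in $A$, it equals $(2,0)$ or $(2,1)$. This proves (i).

Now let $A$ be a set of at most $k$ variables that satisfies all clauses. For
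each $S\in\mathcal{S}$, the set $A$ contains a path from the root of $T_S$ to
some leaf $x$. It then contains $x'$ and $u(x)$ as well. So $A\cap U$ is a
hitting set, and $|A\cap U|\leq k-m(h+2)=\ell$. This proves (ii).
\end{proof}

\subsection{From clauses to a split graph}
\label{subsec:split}

Fix a robust graph $H$ with split partition $(K,I)$, and a vertex $v\in I$ with
at least two non-neighbors in $K$. Note that $v$ also has at least five
neighbors in $K$. Let $X$, $\mathcal{C}$ and $k$ be given by
Lemma~\ref{lem:clauses}.

We build a graph $G$, starting from the vertices of $X$ and one more vertex $p$,
the \emph{pivot}. For each clause $(P,Q)$ we add $2k+1$ copies of $H$. In each
copy we identify:
\begin{itemize}
\item the vertex $v$ with $p$;
\item $|P|$ distinct neighbors of $v$ with the variables of $P$;
\item $|Q|$ distinct non-neighbors of $v$ in $K$ with the variables of $Q$.
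\end{itemize}
The vertex set of such a copy is a \emph{gadget} of the clause. Its vertices in
$\{p\}\cup P\cup Q$ are \emph{shared}, and there are at most four of them. Its
other vertices are \emph{private} and belong to no other gadget.

Let $K^*$ consist of $X$ and all copies of vertices of $K$, and let $I^*$
consist of the remaining vertices. To finish the construction we turn $K^*$ into
a clique and delete all edges between $p$ and $X$.

For $A\subseteq X$, let $G_A=G+\{pa: a\in A\}$. The pair $(K^*,I^*)$ is a split
partition of every $G_A$, including $G=G_\emptyset$. Within a gadget, only the
pairs between $p$ and $P\cup Q$ can differ from $H$. This gives the following.

\begin{observation}
\label{obs:count}
A gadget of a clause $(P,Q)$ induces in $G_A$ a graph with
$|E(H)|-|P\setminus A|+|Q\cap A|$ edges. If $A$ does not satisfy the clause,
then this graph is isomorphic to $H$.
\end{observation}

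The clique $K^*$ links all gadgets to one another. The next lemma shows that it
nevertheless creates no copy of $H$ across several gadgets.

\begin{lemma}
\label{lem:confine}
If a set $Z$ of vertices induces a copy of $H$ in $G_A$, then $Z$ is a gadget.
\end{lemma}

\begin{proof}
Let $B$ be the cross graph of $G_A$ with respect to $(K^*,I^*)$. The pair
$(Z\cap K^*,Z\cap I^*)$ is a split partition of a copy of $H$. By
Observation~\ref{obs:unique} it corresponds to $(K,I)$, and therefore $B[Z]$ is
$5$-connected. In particular $Z\cap I^*$ contains a vertex other than $p$. This
vertex is a private vertex of some gadget $W$.

In $B$, all neighbors of the private vertices of $W$ lie in $W$. So the shared
vertices of $W$ separate its private vertices from the vertices outside $W$.
There are at most four shared vertices and $B[Z]$ is $5$-connected, hence
$Z\subseteq W$. Both sets have $|V(H)|$ elements, and so $Z=W$.
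\end{proof}

\begin{theorem}
\label{thm:robust}
Let $H$ be a robust graph and $\GG$ be a class of $H$-free graphs that contains
every $H$-free split graph. Then \GC{} is \textup{WK[1]}-hard and has no
polynomial compression unless \COLL, even when the input graph is split.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:hs}, it suffices to give a polynomial parameter
transformation from \HS. Instances with no set or with an empty set are trivial.
Any other instance is mapped to $(G,k)$. This takes polynomial time, and
$k=O(|\mathcal{S}|^2)$.

Suppose that we started from a \textsc{Yes}-instance, and let $A$ be given by
Lemma~\ref{lem:clauses}(i). By Observation~\ref{obs:count}, no gadget induces
exactly $|E(H)|$ edges in $G_A$. By Lemma~\ref{lem:confine}, the split graph
$G_A$ is $H$-free. So it belongs to $\GG$, and it is obtained by adding
$|A|\leq k$ edges.

Conversely, let $F$ be a completion with $|F|\leq k$ and $G+F\in\GG$. Let
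$A=\{a\in X: pa\in F\}$, so that $|A|\leq k$. Consider any clause. Since $F$
affects at most $2k$ vertices, the clause has a gadget $W$ with no affected
private vertex. As $X$ is a clique of $G$, every pair of $F$ within $W$ joins
$p$ to a variable. Hence $W$ induces the same graph in $G+F$ as in $G_A$. This
graph is not isomorphic to $H$, so $A$ satisfies the clause by
Observation~\ref{obs:count}. By Lemma~\ref{lem:clauses}(ii), we started from a
\textsc{Yes}-instance.
\end{proof}

\subsection{Counting robust graphs}

We rely on a theorem of Bender, Richmond and Wormald.

\begin{proposition}[\cite{BRW85}]
\label{prop:brw}
Among the chordal graphs with vertex set $\{1,\dots,n\}$, the proportion of
split graphs tends to $1$ as $n\to\infty$.
\end{proposition}

\begin{lemma}
\label{lem:count}
Among the split graphs with vertex set $\{1,\dots,n\}$, the proportion of graphs
that are not robust is $2^{-\Omega(n)}$.
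\end{lemma}

\begin{proof}
A \emph{marked graph} is a graph on $\{1,\dots,n\}$ together with a split
partition $(K,I)$ of it. The number of marked graphs is
\[
M_n=\sum_{j=0}^n\binom nj 2^{j(n-j)}\geq 2^{\lfloor n^2/4\rfloor}.
\]
At most $2^n\cdot 2^{2n^2/9}$ of them have a side of size less than $n/3$.

Now fix $(K,I)$ with both sides of size at least $n/3$, and draw each edge
between $K$ and $I$ independently with probability $1/2$. By the Chernoff bound
and the union bound, the following holds with probability $1-2^{-\Omega(n)}$:
any two vertices on the same side have at least five common neighbors on the
other side, and every vertex of $I$ has at least two non-neighbors in $K$.
Assume this and $n\geq 18$, and remove at most four vertices from the cross
graph. Each side keeps at least two vertices, and any two remaining vertices on
the same side keep a common neighbor. What remains is thus connected, and so the
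graph is robust.

It follows that at most $2^{-\Omega(n)}M_n$ split graphs are not robust. On the
other hand, two split partitions $(K,I)$ and $(K',I')$ of one graph satisfy
$|K\cap I'|\leq 1$ and $|K'\cap I|\leq 1$. So a graph has at most $(n+1)^2$
split partitions, and there are at least $M_n/(n+1)^2$ split graphs.
\end{proof}

Theorem~\ref{thm:robust} applies to the class of $H$-free chordal graphs.
Together with Proposition~\ref{prop:brw} and Lemma~\ref{lem:count}, it yields
our second result.

\begin{theorem}
\label{thm:almost}
For a proportion $1-o(1)$ of the chordal graphs $H$ with vertex set
$\{1,\dots,n\}$, the problem \HCC{} is \textup{WK[1]}-hard and has no polynomial
compression unless \COLL, even when the input graph is split.
\end{theorem}

\section{The deletion and editing variants}
\label{sec:variants}

In $H$-\textsc{free Chordal Deletion} one removes at most $k$ edges instead of
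adding them. In $H$-\textsc{free Chordal Editing} both operations are allowed,
with at most $k$ of them in total. A single modification of the construction of
Section~\ref{subsec:split} handles both problems.

\begin{theorem}
\label{thm:variants}
For every robust graph $H$, and hence for almost every chordal graph $H$, the
problems $H$-\textsc{free Chordal Deletion} and $H$-\textsc{free Chordal
Editing} are \textup{WK[1]}-hard and have no polynomial compression unless
\COLL, even when the input graph is split.
\end{theorem}

\begin{proof}
We change the construction of $G$ in three ways. First, in the gadgets of a
clause $(P,Q)$, the variables of $P$ are identified with non-neighbors of $v$ in
$K$, and those of $Q$ with neighbors of $v$. Second, the pivot $p$ is made
adjacent to all of $X$. Third, for any two variables $a,a'$ we add to $I^*$ a
set of $2k+2$ \emph{guards}, each adjacent to exactly $a$ and $a'$.

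For $A\subseteq X$, let now $G_A=G-\{pa:a\in A\}$, which is a split graph. A
gadget of $(P,Q)$ induces $|E(H)|+|P\setminus A|-|Q\cap A|$ edges in $G_A$, and
it induces $H$ if $A$ does not satisfy the clause. Guards have degree two while
$H$ has minimum degree at least five, so no copy of $H$ in $G_A$ contains a
guard. The proof of Lemma~\ref{lem:confine} therefore remains valid. For a
\textsc{Yes}-instance of \HS, the set $A$ of Lemma~\ref{lem:clauses}(i) thus
gives an $H$-free chordal graph $G_A$ by at most $k$ deletions.

Conversely, let $F$ be a set of at most $k$ pairs whose modification turns $G$
into an $H$-free chordal graph $G'$. The set $F$ contains no pair $aa'$ of
variables. Otherwise $a$, $a'$ and two of their unaffected guards would induce a
$4$-cycle in $G'$. Let $A=\{a\in X:pa\in F\}$. Every clause has a gadget with no
affected private vertex, and this gadget induces the same graph in $G'$ as in
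$G_A$. So $A$ satisfies all clauses. We conclude with
Lemma~\ref{lem:clauses}(ii) and Proposition~\ref{prop:hs}.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Unless \COLL, the polynomial kernel for \textsc{Minimum Fill-in} can be lost by
forbidding one more induced subgraph. This happens for the claw and for almost
every chordal graph, so the known kernels for subclasses of chordal graphs
cannot follow from a statement as general as Conjecture~\ref{conj:BP}.

The natural next step is to determine all graphs $H$ for which \HCC{} has a
polynomial kernel. The paths $P_t$ with $t\geq 5$, the net and the tent are
small cases that our constructions do not reach. One may also ask whether
Conjecture~\ref{conj:BP} holds for classes that consist of interval graphs.
Finally, we do not know whether completion to claw-free chordal graphs is
WK[1]-hard or has a polynomial Turing kernel.

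\end{document}
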